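\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sph}{\mathbb{S}^{3}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\inter}{\operatorname{int}}

\begin{document}

\begin{center}
\textbf{\large A SHORT PROOF OF THE DIAMETER BOUND\\ FOR KAKIMIZU'S COMPLEX}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{center}\textbf{Abstract}\end{center}

Sakuma and Shackleton proved that Kakimizu's complex of an atoroidal knot of genus $g$ has diameter at most $2g(3g-2)+1$. We give a short proof that removes the factor $g$, by enclosing the intersection of two spanning surfaces in solid tori and a boundary collar and then counting annuli. Apart from Kakimizu's formula for distance, it uses only classical $3$-manifold topology. Together with a theorem of Gabai, the same construction recovers Sakuma and Shackleton's bound on intersection number and Chen and Shen's bound $6g-4$ on diameter.

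\medskip

\noindent \textsc{Keywords}: atoroidal knot; Seifert surface; Kakimizu complex; knot genus.

\section{Introduction}

Let $K$ be a knot in $\Sph$, with genus $g$ and exterior $E$. A \emph{spanning surface} is a compact, connected, orientable surface $S$ properly embedded in $E$ whose boundary is a single longitude, and $[S]$ stands for its ambient isotopy class. The knot is \emph{atoroidal} if $E$ has no incompressible tori other than boundary parallel ones. We work in the piecewise linear category.

The $1$-skeleton of Kakimizu's complex \cite{K} is the graph $\G(K)$ with one vertex for each class of minimal genus spanning surfaces, and one edge for each pair of distinct classes having disjoint representatives. It is connected, by Scharlemann--Thompson \cite{ST}, and we write $d$ for its path-metric. The \emph{intersection number} $\iota(\sigma,\sigma')$ of two vertices is the least number of components in which transverse representatives can meet.

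For atoroidal $K$, the main theorem of Sakuma--Shackleton (Theorem 1.1 of \cite{SS}) bounds the diameter of $\G(K)$ by $2g(3g-2)+1$. Pelayo \cite{P} independently obtained a quadratic bound using minimal surfaces. Chen--Shen \cite{CS} refined the method of \cite{SS} to reach $6g-4$. A seminar abstract \cite{A} announces $4g-3$ for $g\geq 3$; we have not seen that proof, and we do not reach that constant. Our purpose is to give a simple proof of the following.

\begin{theorem}\label{main}
Let $K$ be a non-trivial atoroidal knot of genus $g$. Then the diameter of $\G(K)$ is at most $2(3g-2)+1$.
\end{theorem}

The graph of the trivial knot is a single vertex, so this contains Theorem 1.1 of \cite{SS} in every genus.

The arguments of \cite{SS} and \cite{CS} begin by removing peripheral loops of intersection. For this they need Fenley's theorem \cite{F} that a minimal genus surface has no accidental peripherals. They go on to slice one surface into levels in the infinite cyclic cover, and to extract an essential torus from any long run of annular levels. We need none of these steps. Instead we gather all the loops of intersection, and all the annuli between them, into one submanifold. Since $K$ is atoroidal, this fills out to a union of solid tori and a collar of $\partial E$. Each surface meets that union in at most $3g-2$ annuli away from its own boundary. Each such annulus costs one unit of distance, and the two boundaries together cost one more.

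If one admits Gabai's theorem on zero surgery \cite{G}, two further known bounds can be read from the same picture. The first is Theorem 1.2 of \cite{SS} and the second is Theorem 1.1 of \cite{CS}.

\begin{theorem}\label{second}
Let $K$ be a non-trivial atoroidal knot of genus $g$. Then any two vertices $\sigma,\sigma'$ of $\G(K)$ satisfy $\iota(\sigma,\sigma')\leq 2(3g-2)^{2}$ and $d(\sigma,\sigma')\leq 6g-4$.
\end{theorem}

Several of the ideas come from earlier work. From \cite{SS} we take the use of Kakimizu's formula, and the principle that annuli on the two surfaces combine to form tori. Thickening a family of annuli and filling in solid tori is a familiar step in the construction of the characteristic submanifold \cite{JS,J}, though no result of that theory is required here. Johnson--Pelayo--Wilson \cite{JPW} pay one unit of distance for each of at most $3g-2$ annuli when moving a surface into the core of a JSJ decomposition. In genus $1$, Liu--Yuan \cite{LY} use Gabai's theorem much as we do in Lemma \ref{collar}.

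In Section 2 we express Kakimizu's formula in terms of a function on $E$, and record two classical facts. Section 3 proves Theorem \ref{main} and Section 4 proves Theorem \ref{second}.

The examples in \cite{SS} have diameter $2$ in genus $1$ and $2g-1$ in general, which suggests the following.

\begin{question}
Is the diameter of $\G(K)$ at most $2g$ for every atoroidal knot $K$?
\end{question}

\section{Distance and height}

Let $S$ and $S'$ be minimal genus spanning surfaces, transverse and with disjoint boundaries. Transversely orient them so that a fixed oriented meridian has algebraic intersection number $1$ with each. The meridian generates $H_{1}(E)$, so every loop has the same algebraic intersection number with $S$ as with $S'$. There is therefore a locally constant function $h:E-(S\cup S')\rightarrow\mathbb{Z}$, unique up to an additive constant, such that
\begin{equation}\label{height}
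h(y)-h(x)=\gamma\cdot S-\gamma\cdot S'
\end{equation}
for every path $\gamma$ from $x$ to $y$. We call $h$ the \emph{height}. For a $3$-dimensional submanifold $X$ of $E$, let $I(X)\subset\mathbb{R}$ be the smallest closed interval containing the values of $h$ on $X$, and let $|I(X)|$ be its length.

\begin{proposition}[Kakimizu]\label{kak}
For any knot and any such pair $S,S'$, we have $d([S],[S'])\leq|I(E)|$.
\end{proposition}

This is a rewording of Proposition 3.1 of \cite{K}, which we recall in the form given in Section 2 of \cite{PS}. In the infinite cyclic cover of $E$, list the lifts of $E-S$ in order as $U_{j}$ and those of $E-S'$ as $U'_{k}$, for $j,k\in\mathbb{Z}$. Kakimizu proves that the distance between two vertices is the least value of
\[
\max\{k:U_{0}\cap U'_{k}\neq\emptyset\}-\min\{k:U_{0}\cap U'_{k}\neq\emptyset\}
\]
over all representatives. Up to an additive constant, $h$ lifts to the function equal to $j-k$ on $U_{j}\cap U'_{k}$. As $U_{0}$ projects onto $E-S$, the displayed difference is $|I(E)|$.

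Atoroidality will be used only through the next lemma.

\begin{lemma}\label{torus}
Let $K$ be atoroidal, and let $T\subset\inter E$ be a torus containing a loop that is not contractible in $E$. Then $T$ cuts off from $E$ either a solid torus or a collar of $\partial E$.
\end{lemma}

\noindent Proof. If $T$ is incompressible, it is boundary parallel. Otherwise it compresses to a sphere, which bounds a ball because $E$ is irreducible. This ball cannot contain $T$, by hypothesis, so $T$ bounds the union of the ball and a $1$-handle. $\square$

\medskip

The second fact is a case of Lemma 3.4 of Waldhausen \cite{W}.

\begin{lemma}[Waldhausen]\label{vertical}
Let $T$ be a torus, and let $B$ be an incompressible annulus properly embedded in $T\times[0,1]$ with one boundary loop at each end. Then an isotopy of $T\times[0,1]$, fixed on $T\times\{0\}$, carries $B$ to a vertical annulus $\beta\times[0,1]$.
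\end{lemma}

\section{Proof of Theorem \ref{main}}

Put $\eta=3g-2$, and let $S$ and $S'$ represent two vertices of $\G(K)$. Having minimal genus, both are incompressible, so their fundamental groups inject into $\pi_{1}(E)$. Make them transverse with disjoint boundaries and, by the usual innermost disc argument, remove all loops of $S\cap S'$ that bound a disc on either surface. The loops of $S\cap S'$, $\partial S$ and $\partial S'$ are then non-contractible in $E$. Peripheral loops of intersection are allowed.

\begin{lemma}\label{enclose}
There is a submanifold $N\subset E$, the disjoint union of a collar $C$ of $\partial E$ and finitely many solid tori, whose frontier is transverse to both surfaces and such that:
\begin{itemize}
\item[(i)] $S\cap S'$ lies in the interior of $N$;
\item[(ii)] each of $S\cap N$ and $S'\cap N$ consists of at most $\eta+1$ annuli, with cores non-contractible in $E$;
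\item[(iii)] each component of $S-N$ and of $S'-N$ has negative Euler characteristic.
\end{itemize}
\end{lemma}

\noindent Proof. Cut both surfaces along $S\cap S'$. None of the resulting pieces is a disc, so each is an annulus or has negative Euler characteristic. Let $N_{0}$ be a regular neighbourhood of the union of $\partial E$, $S\cap S'$ and all the annular pieces. What is left of $S\cup S'$ outside $N_{0}$ is the disjoint union of the other pieces, slightly shrunk. The frontier of $N_{0}$ is made of annuli glued along their boundaries, each with core parallel to $\partial S$ or to a loop of $S\cap S'$. Its components are therefore tori to which Lemma \ref{torus} applies.

Since $\chi(S)<0$, some piece $P$ of $S$ is left outside $N_{0}$. Let $M$ be the closure of the component of $E-N_{0}$ containing $P$. Each component $T$ of $\partial M$ cuts off a solid torus or a collar, $W_{T}$ say. The group $\pi_{1}(W_{T})$ is abelian, whereas $\pi_{1}(P)$ is non-abelian and injects into $\pi_{1}(E)$. So $W_{T}$ does not contain $P$, and must be the side of $T$ away from $M$. Hence the closure $N$ of $E-M$ is the disjoint union of the $W_{T}$. It contains $N_{0}$, so exactly one $W_{T}$ is a collar, and (i) and (iii) hold.

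A component of $S\cap N$ is bounded by non-contractible loops, so its fundamental group is non-trivial and injects into $\pi_{1}(E)$. It lies in some $W_{T}$, so this group is abelian and the component is an annulus. Suppose there are $n+1$ such annuli, counting the one that contains $\partial S$. Then $S\cap M$ has $2n+1$ boundary loops and Euler characteristic $1-2g$. A connected surface with $\chi<0$ has at most $3|\chi|$ boundary loops, so $2n+1\leq 3(2g-1)$, that is $n\leq\eta$. The same reasoning applies to $S'$. $\square$

\medskip

Let $B\subset S\cap N$ and $B'\subset S'\cap N$ be the annuli containing $\partial S$ and $\partial S'$. They run across $C$ and end in disjoint loops on its frontier $\fr C$. Fix a product structure on $C$. By Lemma \ref{vertical} we may isotope $S$ and $S'$ separately, inside $C$ and fixing $\fr C$, until $B$ and $B'$ are vertical and hence disjoint. Perturb the other annuli in $C$ to restore transversality. Properties (i)--(iii) still hold, and they are all we need to know about the other intersections. Let $h$ be the height of this new pair.

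By a \emph{wall} we mean either the union $B\cup B'$, or a component of $S\cap N$ or of $S'\cap N$ other than $B$ and $B'$. By (ii), there are at most $2\eta+1$ walls.

\medskip

\noindent \textsc{Claim 1}. \textit{For each component $W$ of $N$, the length $|I(W)|$ is at most the number of walls in $W$.}

\medskip

\noindent Proof. For a path $\gamma$ in $W$, the right-hand side of (\ref{height}) is a sum with one term for each wall in $W$. We check that every term is $0$ or $\pm1$. If the wall is a single annulus $A$, its two boundary loops are disjoint and non-contractible on the torus $\fr W$, so they cobound an annulus there. With $A$, this annulus forms a closed surface, which separates $\Sph$. Thus $A$ separates $W$ and $|\gamma\cdot A|\leq1$. The wall $B\cup B'$, with the transverse orientation of $B'$ reversed, is the oriented frontier of one of the two parts into which it divides $C$. Thus $|\gamma\cdot B-\gamma\cdot B'|\leq1$. $\square$

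\medskip

\noindent \textsc{Claim 2}. \textit{The intervals $I(W)$ cover $I(E)$.}

\medskip

\noindent Proof. Let $j$ be an integer with $[j,j+1]\subset I(E)$. Along a generic path from a lowest point to a highest point, $h$ changes by $1$ at each crossing of $S\cup S'$. So some component $Q$ of $S-S'$ or of $S'-S$ has height $j$ on one side and $j+1$ on the other. Now $Q$ accumulates on a loop of $S\cap S'$ or is one of the two whole surfaces, and in either case it enters the interior of a component $W$ of $N$. Then $[j,j+1]\subset I(W)$. $\square$

\medskip

Proposition \ref{kak} and the two claims give
\[
d([S],[S'])\ \leq\ |I(E)|\ \leq\ \sum_{W}|I(W)|\ \leq\ 2\eta+1,
\]
and Theorem \ref{main} is proved. $\square$

\medskip

\noindent \textsc{Remark}. Outside Proposition \ref{kak}, minimality of genus served only to ensure incompressibility. Kakimizu's formula also holds in the graph of all incompressible spanning surfaces \cite{K}. The same proof therefore shows that, for a non-trivial atoroidal knot, two such surfaces of genera $g_{1}$ and $g_{2}$ are at distance at most $3(g_{1}+g_{2})-3$ in that graph.

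\section{Proof of Theorem \ref{second}}

We keep the notation of Section 3, with $S\in\sigma$ and $S'\in\sigma'$. Let $Y$ be the result of zero surgery on $K$. By Corollary 8.3 of Gabai \cite{G}, every closed, connected, orientable, non-separating surface embedded in $Y$ has genus at least $g$.

\begin{lemma}\label{collar}
We have $S\cap C=B$ and $S'\cap C=B'$.
\end{lemma}

\noindent Proof. Suppose $S\cap C$ has $m\geq1$ annuli besides $B$. Then $S\cap\fr C$ consists of $2m+1$ longitudes. These bound disjoint discs in the union of $C$ and the surgery solid torus, and the discs cap off $S-C$ to a closed surface $F\subset Y$. A meridian of $K$ on $\fr C$ crosses $F$ an odd number of times, so some component of $F$ is non-separating.

Abstractly, $F$ is obtained from the closed genus $g$ surface $S\cup D^{2}$ by surgery along the cores of the $m$ annuli. By (ii) and (iii), no such core is contractible or boundary parallel on $S$, so each is essential on $S\cup D^{2}$. Every component of $F$ therefore has genus less than $g$, contradicting Gabai's theorem. The argument for $S'$ is the same. $\square$

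\medskip

It follows that $S\cap S'$ lies in the solid tori of $N$. If $S\cap S'$ is empty, both bounds are clear. If not, the surface $Q$ in the proof of Claim 2 always enters a solid torus, so $C$ can be left out of the cover. The solid tori contain at most $2\eta$ walls, whence $d(\sigma,\sigma')\leq2\eta=6g-4$.

It remains to bound the intersection number. Let $V$ be a solid torus of $N$, containing $n_{V}$ annuli of $S$ and $n'_{V}$ annuli of $S'$. Choose a collar $\partial V\times[0,1]$ of $\partial V=\partial V\times\{0\}$ in $V$, in which $S$ is vertical. An incompressible annulus in a solid torus is boundary parallel. Taking the annuli of $S'\cap V$ outermost first, we may therefore isotope them into this collar, fixing $\partial V$, so that each has the form
\[
(\partial R\times[0,t])\cup(R\times\{t\})
\]
for some annulus $R\subset\partial V$ and some $t\in(0,1)$. Such an annulus meets $S$ transversely in $(S\cap R)\times\{t\}$. This is at most $2n_{V}$ loops, since $S\cap\partial V$ has $2n_{V}$ components. Doing this in every $V$, we find
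\[
\iota(\sigma,\sigma')\ \leq\ \sum_{V}2n_{V}n'_{V}\ \leq\ 2\Big(\sum_{V}n_{V}\Big)\Big(\sum_{V}n'_{V}\Big)\ \leq\ 2\eta^{2},
\]
and Theorem \ref{second} is proved. $\square$

\end{document}
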